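\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Laplacian bounds for graph toughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The toughness $t(G)$ of a graph $G$ is the least ratio between the size of a disconnecting vertex set
and the number of components that it leaves.
Gu and Haemers found two lower bounds for $t(G)$ from the Laplacian eigenvalues.
We give a short and self-contained proof of both, which also yields the stronger bound
$t(G)\ge\mu_2/(\mu_n-\delta)$ conjectured by Haemers and first proved by Greaves and Zhu.
The proof inverts a principal submatrix of the Laplacian matrix and evaluates quadratic forms
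on one vertex from each component. It needs no case analysis of the components.
\end{abstract}

\section{Introduction}
In what follows, $G=(V,E)$ is a simple graph with $n$ vertices and at least one edge.
We write $d_u$ for the degree of a vertex $u$ in $G$, and $\delta$ for the smallest degree.
Deleting a set $S\subset V$ leaves a graph $G-S$, whose number of components is $c(G-S)$.

The {\bf toughness} $t(G)$, a notion due to Chv\'atal~\cite{Chva73}, is the smallest value of $|S|/c(G-S)$
among the sets $S$ with $c(G-S)\ge 2$. If $G$ is complete there is no such set, and $t(G)=\infty$.
The first spectral bounds, by Alon~\cite{Alon95} and Brouwer~\cite{Brou95}, concern connected $d$-regular graphs.
If $\lambda_1\ge\cdots\ge\lambda_n$ are the adjacency eigenvalues and $\lambda=\max\{|\lambda_2|,|\lambda_n|\}$,
then Brouwer's bound reads $t(G)>d/\lambda-2$.
The improvement $t(G)\ge d/\lambda-1$, which he conjectured, was established by Gu~\cite{Gu21}.

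\medskip
For graphs that need not be regular, one uses the {\bf Laplacian matrix} $L=D-A$,
where $A$ is the adjacency matrix and $D$ is the diagonal matrix of degrees.
It is positive semi-definite and has zero row sums, and we list its eigenvalues as $0=\mu_1\le\mu_2\le\cdots\le\mu_n$.
The graph is connected exactly when $\mu_2>0$ (see \cite{BrHa12}). Furthermore,
\begin{equation}\label{basic}
\delta<\mu_n\le n .
\end{equation}
Indeed, $n\delta\le\operatorname{tr}L\le(n-1)\mu_n<n\mu_n$.
Also, with $J$ denoting an all-ones matrix, $nI-J-L$ is the Laplacian matrix of the complement of $G$,
so $nI-L$ is positive semi-definite.

\medskip
Section~\ref{results} states the bounds and compares their known proofs with the present one.
Section~\ref{tools} contains the one matrix lemma that we need, and Section~\ref{proofs} the proofs.
A few consequences are noted in Section~\ref{appls}.

\section{Results}\label{results}
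Our aim is a simple proof of the main theorem of \cite{GuHa22}.

\begin{theorem}[Gu and Haemers~\cite{GuHa22}]\label{GH}
\begin{equation}\label{bd1}
t(G)\ge\frac{\mu_n\mu_2}{n(\mu_n-\delta)},
\end{equation}
and
\begin{equation}\label{bd2}
t(G)\ge\frac{\mu_2}{\mu_n-\mu_2}.
\end{equation}
\end{theorem}

For a complete graph the right-hand side of (\ref{bd2}) is read as $\infty$.
With no extra work we obtain the following stronger result, which was Haemers' conjecture \cite[Conjecture 2.1]{GuHa22}.

\begin{theorem}[Greaves and Zhu~\cite{GrZh26}]\label{GZ}
\begin{equation}\label{bd0}
t(G)\ge\frac{\mu_2}{\mu_n-\delta}.
\end{equation}
\end{theorem}

All three bounds will be read off from one statement.

\begin{proposition}\label{main}
Let $G$ be connected, and let $S\subset V$ satisfy $c=c(G-S)\ge2$.
Choose one vertex in each component of $G-S$, and let $\bar d$ be the average of their degrees in $G$. Then
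\begin{equation}\label{key}
\mu_2\ \le\ \bar d\ \le\ \mu_n-\frac{c}{|S|}\,\mu_2 .
\end{equation}
\end{proposition}

In \cite{GuHa22}, the bound (\ref{bd1}) is deduced from Fiedler's bound on the vertex connectivity
and a Laplacian version of Hoffman's ratio bound.
The proof of (\ref{bd2}) needs in addition Haemers' separation inequality, a consequence of it due to Gu and Liu,
and a case-by-case division of the components into two groups.

Greaves and Zhu work with the quotient matrix of the partition of $V$ into $S$ and the components.
They use a Schur complement, a determinant formula and the bound $\mu_n\ge\delta+1$.
Most of their effort goes into a possible exceptional component, whose vertices have on average fewer than $\mu_2$ neighbors in $S$.
Li and Ku~\cite{LiKu26}, who determined the graphs with equality in (\ref{bd0}),
follow the same plan with a shorter treatment of that component.

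From these proofs we keep two ideas: choosing a vertex in each component, as in \cite{GuHa22},
and expressing the eigenvalue information by positive semi-definite matrices, as in \cite{GrZh26}.
The step that we have not seen in this context is to invert the submatrix of $L$ indexed by $V\setminus S$.
After that step, neither the orders of the components nor their numbers of edges to $S$ play any role,
and none of the auxiliary results just listed is needed.

\section{Tools}\label{tools}
For real symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semi-definite.
This relation is preserved by taking principal submatrices,
and by multiplying on the left and on the right by the same symmetric matrix.
The lemma below is standard. Its second inequality is the usual first step towards the Kantorovich inequality
(for matrix versions of which see \cite{MaOl90}).

\begin{lemma}\label{inv}
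Let $P$ be positive definite, let $0<a\le b$, and suppose that $aP\preceq M\preceq bP$. Then $M$ is invertible,
\begin{equation}\label{inv1}
P^{-1}\preceq bM^{-1},
\end{equation}
and
\begin{equation}\label{inv2}
M+ab\,PM^{-1}P\preceq(a+b)P .
\end{equation}
\end{lemma}

\begin{proof}
Every eigenvalue $\theta$ of $R=P^{-1/2}MP^{-1/2}$ lies in $[a,b]$.
Thus $1\le b/\theta$, and $\theta+ab/\theta\le a+b$ because $(\theta-a)(b-\theta)\ge0$. Hence
\[
I\preceq bR^{-1}\quad\mbox{and}\quad R+abR^{-1}\preceq(a+b)I,
\]
where $R^{-1}=P^{1/2}M^{-1}P^{1/2}$.
Multiply the first relation on the left and on the right by $P^{-1/2}$, and the second by $P^{1/2}$.
\end{proof}

\section{Proofs}\label{proofs}
We begin with Proposition~\ref{main}.

\begin{proof}
The matrices $L$ and $I-\frac1nJ$ both annihilate the all-ones vector.
On its orthogonal complement, the first has eigenvalues $\mu_2,\ldots,\mu_n$ and the second is the identity.
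So $\mu_2(I-\frac1nJ)\preceq L\preceq\mu_n(I-\frac1nJ)$.
If $M$ and $P$ are the principal submatrices of $L$ and $I-\frac1nJ$ indexed by $V\setminus S$, it follows that
\begin{equation}\label{sandwich}
\mu_2P\preceq M\preceq\mu_nP .
\end{equation}
Put $s=|S|$. As $G$ is connected, $s>0$ and $\mu_2>0$.
The matrix $P$ has order $n-s$, eigenvalues $1$ and $s/n$, and inverse $I+\frac1sJ$.
Thus Lemma~\ref{inv} applies with $a=\mu_2$ and $b=\mu_n$.

Let $U$ be the set of the $c$ chosen vertices.
The matrix $M$ is block diagonal, with one block for each component of $G-S$, and hence so is $M^{-1}$.
Therefore the principal submatrices of $M$ and $M^{-1}$ indexed by $U$ are both diagonal.
Their diagonal entries are $d_u$ and $r_u:=(M^{-1})_{uu}$, respectively.
Let $\bar r$ be the average of $r_u$ over $U$.

Evaluating the quadratic forms in (\ref{inv1}) at the characteristic vector of $U$ gives $c+c^2/s\le\mu_nc\,\bar r$, that is,
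\begin{equation}\label{lower}
1+\frac cs\le\mu_n\bar r .
\end{equation}
Next take distinct $u,v\in U$, and let $x$ have entry $1$ at $u$, entry $-1$ at $v$, and zeros elsewhere.
Then $Px=x$, so evaluating (\ref{sandwich}) and (\ref{inv2}) at $x$ gives
\[
2\mu_2\le d_u+d_v\le 2(\mu_2+\mu_n)-\mu_2\mu_n(r_u+r_v).
\]
We average over all pairs $u,v$ and use (\ref{lower}) to obtain
\[
\mu_2\le\bar d\le\mu_2+\mu_n-\mu_2\mu_n\bar r\le\mu_n-\frac cs\,\mu_2 . \qedhere
\]
\end{proof}

Theorems~\ref{GH} and \ref{GZ} now follow together.

\begin{proof}
If $G$ is complete then $t(G)=\infty$, and if $G$ is disconnected then the three lower bounds are $0$.
Otherwise, apply Proposition~\ref{main} to a set $S$ with $t(G)=|S|/c(G-S)$. This gives
\[
0<\frac{\mu_2}{t(G)}\le\mu_n-\bar d .
\]
Now $\bar d\ge\mu_2$ yields (\ref{bd2}), and $\bar d\ge\delta$ yields (\ref{bd0}).
Finally, (\ref{bd0}) and (\ref{basic}) yield (\ref{bd1}).
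\end{proof}

\begin{remark}
The matrix $M$ is known as a grounded Laplacian, and for $|S|=1$ the blocks of $M^{-1}$
are the bottleneck matrices used in the study of $\mu_2$ (see \cite{KiFa98}).
If every edge is a unit resistor and the vertices of $S$ are identified, then $r_u$ is the effective resistance between $u$ and $S$.
In these terms, (\ref{lower}) says that many components behind a small set force a large average resistance,
while (\ref{inv2}) bounds the same average from above.
\end{remark}

\section{Applications}\label{appls}
The results of \cite[Section 5]{GuHa22} on matchings, factors, spanning trees and walks use the spectrum only through (\ref{bd2}),
so Section~\ref{proofs} supplies all of their spectral input.
It also gives a short proof of Brouwer's conjecture.
For a $d$-regular graph we have $\mu_2=d-\lambda_2$ and $\mu_n-\delta=-\lambda_n$,
so, as observed in \cite{GuHa22}, the bound (\ref{bd0}) takes the following form.

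\begin{corollary}[\cite{GrZh26,Gu21}]
If $G$ is connected and $d$-regular, then
\[
t(G)\ge\frac{d-\lambda_2}{-\lambda_n}\ge\frac d\lambda-1 .
\]
\end{corollary}

Proposition~\ref{main} gives slightly more than (\ref{bd0}).
Let $\sigma$ be the minimum of $d_u+d_v$ over all pairs of distinct nonadjacent vertices.
The chosen vertices are pairwise nonadjacent, so $\bar d\ge\sigma/2\ge\delta$, and we get the next bound.

\begin{corollary}\label{ore}
If $G$ is connected and not complete, then
\[
t(G)\ge\frac{\mu_2}{\mu_n-\sigma/2}.
\]
\end{corollary}

For example, let $G$ be the join of $K_s$ with the disjoint union of $K_1$ and $K_m$.
Then $\mu_2=\delta=s$, $\mu_n=s+m+1$ and $\sigma=2s+m-1$.
Here (\ref{bd0}) gives $t(G)\ge s/(m+1)$, whereas Corollary~\ref{ore} gives $t(G)\ge 2s/(m+3)$,
which is better for every $m\ge2$.

\end{document}
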